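\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\lmu}{\underline{\mu}}
\newcommand{\umu}{\overline{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
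\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quiver Bundles without the Gauduchon Condition]{The Hitchin--Kobayashi Correspondence for Quiver Bundles without the Gauduchon Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hitchin--Kobayashi correspondence for $I_\pm$-holomorphic quiver bundles over every compact generalized K\"ahler manifold and for all parameters $(\alpha,\sigma,\tau)$. This removes the Gauduchon hypothesis from a theorem of Hu and Huang. The slope is defined as a nonlinear principal eigenvalue. It can be replaced by a quotient of degree by rank if the $\alpha_i$ are equal, or if some conformal multiple of the metric is Gauduchon for both complex structures. When both conditions fail, which happens on tori of every complex dimension at least three, we show that no general criterion in terms of degrees and ranks exists.
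\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Donaldson and Uhlenbeck--Yau \cite{D1,UY}, a holomorphic bundle over a compact K\"ahler manifold carries a Hermitian--Einstein metric exactly when it is polystable. This has been extended to Gauduchon manifolds \cite{LY,LT}, to Higgs bundles and quiver bundles \cite{S,AG}, and to semistable objects and approximate solutions \cite{NZ}. Over a generalized K\"ahler manifold $(X,I_+,I_-,g,b)$ one considers bundles with two holomorphic structures, and the equation involves a convex combination of the two curvatures. The correspondence for such bundles is due to Hu, Moraru and Seyyedali \cite{HMS}. Hu and Huang \cite{HH} extended it to quiver bundles, with a separate weight $\alpha_i$ at each vertex. Semistable versions are in \cite{Z,Ch}.

These correspondences assume that $g$ is Gauduchon for both $I_+$ and $I_-$. For one complex structure the Gauduchon condition can be arranged by a conformal change. For two it cannot, even on generalized K\"ahler tori (Example \ref{ex}). Without it, the scalar operators
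\[
P_i=\alpha_i\sqrt{-1}\Lambda_+\bar\partial_+\partial_++(1-\alpha_i)\sqrt{-1}\Lambda_-\bar\partial_-\partial_-
\]
at different vertices need not have a common invariant measure. One can then no longer sum the equations and integrate, and the usual formulas for the degree and for the Einstein constant are lost.

In this paper we remove the hypothesis and leave the equation unchanged. Write the equation as $\cK(H)=c\,\mathrm{Id}$, where $\cK(H)$ is the mean curvature \eqref{K}. The \emph{lower slope} $\lmu(\cF)$ of a subsheaf is the best lower bound for the mean curvature of admissible metrics on $\cF$, and the \emph{upper slope} $\umu$ of a quotient is defined dually. We call $\cE$ stable if $\lmu(\cF)<\lmu(\cE)$ for all proper subsheaves; see Definition \ref{slope}.

\begin{theorem}[= Theorem \ref{main}]\label{A}
Let $\cE\ne0$ be an $I_\pm$-holomorphic quiver bundle over a compact connected generalized K\"ahler manifold, or more generally over a compact connected bi-Hermitian manifold. For all parameters $(\alpha,\sigma,\tau)$ the following hold.
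\begin{enumerate}
\item $\cE$ admits an $(\alpha,\sigma,\tau)$-Hermitian--Einstein metric if and only if it is polystable.
\item $\cE$ admits approximate Hermitian--Einstein metrics if and only if it is semistable.
\item $\cE$ is stable if and only if it is simple and admits a Hermitian--Einstein metric, if and only if $\lmu(\cF)<\umu(\cE/\cF')$ for all proper subsheaves $\cF\subset\cF'$.
\end{enumerate}
\end{theorem}

The last criterion involves only sheaves of smaller rank than $\cE$. The slopes are, however, analytic invariants. Our second theorem says when they can be replaced by degrees, and shows that this is impossible in general.

\begin{theorem}[= Theorems \ref{num}, \ref{nogo} and Example \ref{ex}]\label{B}\leavevmode
\begin{enumerate}
\item Suppose that all $\alpha_i$ are equal, or that some metric conformal to $g$ is Gauduchon for both $I_\pm$. Then stability, semistability and polystability can be tested with the quotient of degree by rank \eqref{murho}. If $g$ itself is Gauduchon for both $I_\pm$, this is the slope of \cite{HH} up to a positive constant.
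\item Suppose that no metric conformal to $g$ is Gauduchon for both $I_\pm$. Consider the quiver $1\rightleftarrows2\to3$, with any $\sigma$ and any $\alpha$ such that $\alpha_1\ne\alpha_2$. For suitable $\tau$, there are two quiver bundles which differ only by multiplying arrows by positive constants, such that one admits a Hermitian--Einstein metric and the other is not even semistable.
\item Generalized K\"ahler manifolds as in \textup{(2)} exist in every complex dimension $n\geq3$.
\end{enumerate}
\end{theorem}

By (1), Theorem \ref{A} contains the theorem of Hu and Huang; the proof does not use their result. The two objects in (2) have the same underlying bundles and the same subsheaves, so no notion of degree for these sheaves can distinguish them.

Our definition of slope is suggested by a theorem of Li, Zhang and Zhang \cite{LZZ}, see also Wang, Yang and Yau \cite{WYY}: for a holomorphic bundle over a Gauduchon manifold, the best bounds for the mean curvature are the extreme Harder--Narasimhan slopes. Theorem \ref{A}(3) is an analogue of Lins's criterion in finite-dimensional nonlinear Perron--Frobenius theory \cite{Li}. We use the perturbed equation and the weakly holomorphic subbundles of \cite{UY}, Simpson's functional calculus and exhaustion method \cite{S}, and Dirichlet problems as in \cite{D2,Z}. The main new step is a uniform $L^1$ bound for the gradients of all logarithmic eigenvalues of the perturbed metrics. It takes the place of the missing integration by parts, and comes from adapting Talenti's level set method \cite{T} to the coupled system.

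Two questions are not settled here: whether one may take $\cF=\cF'$ in Theorem \ref{A}(3), and what happens over non-compact manifolds.

\section{Setups}

Throughout, $X$ is compact and connected, of real dimension $2n$. Integrals are taken with respect to the Riemannian measure.

\begin{definition}(\cite{G1})
A \emph{bi-Hermitian structure} on $X$ is a Riemannian metric $g$ with two orthogonal complex structures $I_\pm$. Put $\omega_\pm=g(I_\pm\cdot,\cdot)$. The structure is \emph{generalized K\"ahler} if $d^c_\pm\omega_\pm=\pm db$ for a two-form $b$.
\end{definition}

We fix a bi-Hermitian structure. Let $\Delta=d^*d$, and let $\vartheta_\pm=\Lambda_\pm d\omega_\pm$ be the Lee forms. On functions \cite{Ga},
\[
P_\pm u:=\sqrt{-1}\Lambda_\pm\bar\partial_\pm\partial_\pm u=\tfrac12\big(\Delta u+\langle\vartheta_\pm,du\rangle\big).
\]
If $P$ is a convex combination of $P_+$ and $P_-$, then $\ker P^*$ is spanned by a positive function $\rho$ with $\int\rho=1$, which we call the \emph{density} of $P$. The equation $Pu=w$ is solvable if and only if $\int\rho w=0$. Let $\rho_\pm$ be the densities of $P_\pm$. Since $P_\pm^*\rho=0$ means $dd^c_\pm(\rho\,\omega_\pm^{n-1})=0$, we have $\rho_+=\rho_-$ if and only if some metric conformal to $g$ is Gauduchon for both $I_\pm$.

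Fix a finite quiver $Q=(Q_0,Q_1)$ and parameters $\alpha_i\in(0,1)$, $\sigma_i>0$, $\tau_i\in\R$ for $i\in Q_0$. Put
\[
\alpha_i^+=\alpha_i,\qquad \alpha_i^-=1-\alpha_i,\qquad P_i=\sum_\pm\alpha_i^\pm P_\pm,\qquad \lambda=\frac{2\pi}{(n-1)!\Vol(X)}.
\]

\begin{definition}(\cite{HMS,HH})
\begin{enumerate}
\item An \emph{$I_\pm$-holomorphic $Q$-bundle} $\cE=(E,\phi)$, or briefly a \emph{$Q$-bundle}, consists of smooth bundles $E_i$, each with an $I_+$-holomorphic structure $\bar\partial_+$ and an $I_-$-holomorphic structure $\bar\partial_-$, and of maps $\phi_a:E_i\to E_j$ for the arrows $a:i\to j$ which are holomorphic for both. A \emph{morphism} is a family of bundle maps commuting with $\bar\partial_\pm$ and $\phi$. We call $\cE$ \emph{simple} if its only endomorphisms are scalars.
\item A \emph{metric} is a family $H=(H_i)$ of smooth Hermitian metrics. Let $D^\pm=\partial^\pm+\bar\partial_\pm$ be its Chern connections, with curvatures $\mathbb F^\pm_{H_i}$. Its \emph{mean curvature} is
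\begin{equation}\label{K}
\cK(H)_i=\sum_\pm\alpha_i^\pm\sqrt{-1}\Lambda_\pm\mathbb F^\pm_{H_i}+\frac1{\sigma_i}\Big(\sum_{a:j\to i}\phi_a\phi_a^*-\sum_{a:i\to j}\phi_a^*\phi_a-\lambda\tau_i\Big).
\end{equation}
\item $H$ is \emph{$(\alpha,\sigma,\tau)$-Hermitian--Einstein} if $\cK(H)=c$ for a real constant $c$. We say that $\cE$ admits \emph{approximate Hermitian--Einstein metrics} if there is a $c$ such that, for every $\delta>0$, some metric satisfies $c-\delta\le\cK(H)\le c+\delta$.
\end{enumerate}
\end{definition}

Inequalities for $\cK(H)$ refer to its eigenvalues at all points and all vertices. The equation $\cK(H)=c$ is that of \cite[Definition 2.10]{HH}, where $c$ is written $\lambda\gamma$. Multiplying all $H_i$ by the same constant does not change $\cK(H)$.

The following notation will be used.
\begin{itemize}
\item For sections of $\End E:=\bigoplus_i\End E_i$, put $\Tr_\sigma f=\sum_i\sigma_i\Tr f_i$ and $\{f,f'\}=ff'+f'f$.
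\item $\cD f$ is the collection of the forms $(\sigma_i\alpha_i^\pm)^{1/2}\bar\partial_\pm f_i$ and of the maps $\phi_af_i-f_j\phi_a$ for $a:i\to j$. Thus $\cD f=0$ means that $f$ is an endomorphism of $\cE$. For self-adjoint $f$ we have $|D^\pm f|\le C|\cD f|$.
\item For self-adjoint $f$, we denote by $f_A$ the eigenvalues of all the $f_i$, listed decreasingly at each vertex, and by $\sigma_A$ the weight of the vertex of $A$. In a unitary eigenbasis $(e_A)$, the entry of $\cD f$ from $e_A$ to $e_B$ is $(\cD f)_{BA}$.
\item For a smooth function $\chi$, put $\chi[x,y]=(\chi(x)-\chi(y))/(x-y)$ and $\chi[x,x]=\chi'(x)$. Then $(\cD\chi(f))_{BA}=\chi[f_A,f_B](\cD f)_{BA}$.
\end{itemize}
By first order perturbation theory, the directional derivatives of the $f_A$ are almost everywhere the eigenvalues of the compressions of $D^\pm f$ to the eigenspaces of $f$. Hence, if $f\in L^2_1\cap L^\infty$ and $w\ge0$ is a function of two variables, then almost everywhere
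\begin{equation}\label{eig}
\sum_{A,B}w(f_A,f_B)|(\cD f)_{BA}|^2\ \ge\ \frac12\sum_A\sigma_Aw(f_A,f_A)|df_A|^2.
\end{equation}
We also use the mean value inequality \cite[Theorem 4.1]{HL}: if $0\le w\in L^2_1$ satisfies $\Delta w\le Cw$ weakly on a ball, then its supremum over a smaller ball is at most $C_q\|w\|_{L^q}$, for every $q>0$.

Call $S\subset X$ \emph{thin} if it is the union of an $I_+$-analytic and an $I_-$-analytic subset, both of complex codimension at least two. Its $r$-neighbourhood has volume $O(r^4)$. So there are cut-off functions $\eta_r\in C_c^\infty(X\setminus S,[0,1])$, equal to $1$ outside this neighbourhood, with
\[
\|d\eta_r\|_{L^2}+\|\nabla d\eta_r\|_{L^1}\to0\qquad(r\to0).
\]
Therefore a bounded section whose derivative lies in $L^2(X\setminus S)$ belongs to $L^2_1(X)$. Also, if a bounded section satisfies off $S$ a linear differential equation or inequality of order at most two, with coefficients smooth across $S$, then it satisfies it weakly across $S$.

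\begin{definition}(\cite{HMS,HH})
A \emph{subsheaf} $\cF$ of $\cE$ consists of $\phi$-invariant families of saturated coherent subsheaves $F_{\pm i}\subset(E_i,\bar\partial_\pm)$ which define the same smooth subbundles $F_i$ on the set $U_\cF$ where all $E_i/F_{\pm i}$ are locally free. It is \emph{proper} if $\cF\ne0,\cE$.
\end{definition}

As usual, we work only with saturated subsheaves. The complement of $U_\cF$ is thin, and over $U_\cF$ both $\cF$ and the \emph{quotient} $\cG=\cE/\cF$ are $Q$-bundles. A metric on either of them means a smooth metric over $U_\cF$.

Fix a metric $H_0$ on $\cE$. The orthogonal projection onto a saturated coherent subsheaf of a holomorphic bundle is of class $L^2_1$. Conversely, by the regularity theorem of Uhlenbeck and Yau, an $L^2_1$ orthogonal projection $\pi$ with $(1-\pi)\bar\partial\pi=0$ is almost everywhere the projection onto such a subsheaf \cite{UY,LT}. We apply this at each vertex and for each complex structure. Since $(1-\pi)(\cD\pi)(1-\pi)=0$ for every projection, subsheaves of $\cE$ correspond to orthogonal projections $\pi\in L^2_1(\End E)$ with
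\begin{equation}\label{weak}
(1-\pi)(\cD\pi)\pi=0.
\end{equation}
The induced metrics on $\cF$ and on $\cG\cong F^\perp$ satisfy the Gauss--Codazzi equations
\begin{equation}\label{GC}
\cK(H_0^\cF)=\pi\cK(H_0)\pi-R',\qquad \cK(H_0^\cG)=(1-\pi)\cK(H_0)(1-\pi)+R'',
\end{equation}
where $R',R''\ge0$ and $\Tr_\sigma R'=\Tr_\sigma R''=|\cD\pi|^2$. In particular both mean curvatures are integrable, and $\cK(H_0^\cG)$ is bounded below.

\begin{definition}\label{slope}
Let $\cF$ be a nonzero subsheaf and $\cG$ a nonzero quotient of $\cE$. A metric $H$ on $\cF$ is \emph{admissible} if $H\ge C^{-1}H_0^\cF$ for some $C>0$. A metric $H$ on $\cG$ is \emph{admissible} if $H\le CH_0^\cG$ for some $C$. Put
\begin{align*}
\lmu(\cF)&=\sup\{c:\ \cK(H)\ge c\text{ for some admissible metric $H$ on }\cF\},\\
\umu(\cG)&=\inf\{c:\ \cK(H)\le c\text{ for some admissible metric $H$ on }\cG\},
\end{align*}
with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. We call $\cE$ \emph{stable} (resp.\ \emph{semistable}) if $\lmu(\cF)<\lmu(\cE)$ (resp.\ $\le$) for all proper $\cF$. We call it \emph{polystable} if it is a direct sum of stable $Q$-bundles with the same lower slope.
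\end{definition}

These notions do not depend on $H_0$.

\begin{remark}\label{dual}
The dual $\cE^*$ is a bundle for the opposite quiver. With parameters $(\alpha,\sigma,-\tau)$, the dual metric has mean curvature $-\cK(H)^T$. Duality exchanges subsheaves with quotients and $\lmu$ with $-\umu$, and it preserves admissibility.
\end{remark}

Given a metric $H$, we define an operator on self-adjoint sections of $\End E$ by
\begin{align*}
(\cL_Hf)_i={}&\frac12\sum_\pm\alpha_i^\pm\big((D^\pm)^*D^\pm f_i+D^\pm_{\vartheta_\pm^\sharp}f_i\big)\\
&+\frac1{\sigma_i}\sum_{a:j\to i}\Big(\tfrac12\{\phi_a\phi_a^*,f_i\}-\phi_af_j\phi_a^*\Big)
+\frac1{\sigma_i}\sum_{a:i\to j}\Big(\tfrac12\{\phi_a^*\phi_a,f_i\}-\phi_a^*f_j\phi_a\Big).
\end{align*}
The first line is the self-adjoint part of $\sum_\pm\alpha_i^\pm\sqrt{-1}\Lambda_\pm\bar\partial_\pm\partial^\pm f_i$. If $\psi'=\chi$, a computation in an eigenbasis gives
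\begin{equation}\label{trL}
\Tr_\sigma(\chi(f)\cL_Hf)=\sum_i\sigma_iP_i\Tr\psi(f_i)+\langle\cD f,\cD\chi(f)\rangle.
\end{equation}
There is also a maximum principle. Suppose that the largest eigenvalue of $f$ attains its maximum, over all points and vertices, at an interior point, with eigenvector $v\in E_i$. Then
\begin{equation}\label{max}
\langle(\cL_Hf)v,v\rangle\ge0.
\end{equation}
Indeed, each arrow term is non-negative on $v$. For the other terms, extend $v$ by $D^\pm$-parallel transport along radial geodesics.

\begin{proposition}\label{boch}
Let $u:(\cA,H)\to(\cA',H')$ be a morphism of $Q$-bundles with metrics over an open set, and let $f=u^*u$. Then
\begin{equation}\label{Boch}
\cL_Hf+\tfrac12\{f,\cK(H)\}=u^*\cK(H')u-\cR(u),
\end{equation}
where $\cR(u)\ge0$. Moreover $\cR(u)=0$ only if $u^*$ is a morphism.
\end{proposition}

\begin{proof}
Fix one complex structure, and write $K,K'$ for $\sqrt{-1}\Lambda\mathbb F$ on the two bundles. From $\bar\partial u=0$ we get
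\[
\sqrt{-1}\Lambda\bar\partial\partial(u^*u)=u^*(K'u-uK)-(\partial u)^*\partial u,
\]
where the form indices in the last term are contracted. Take self-adjoint parts and add the two identities with weights $\alpha_i^\pm$.

For an arrow $a:i\to j$, use $u_j\phi_a=\phi_a'u_i$. At the tail, the arrow contributes $-\sigma_i^{-1}\phi_a^*f_j\phi_a$ both to the left side of \eqref{Boch} and to $u^*\cK(H')u$. At the head, put $w_a=\phi_a'^*u_j-u_i\phi_a^*$. The contribution to the left side is
\[
\sigma_j^{-1}\big(\{\phi_a\phi_a^*,f_j\}-\phi_af_i\phi_a^*\big)=\sigma_j^{-1}\big(u_j^*\phi_a'\phi_a'^*u_j-w_a^*w_a\big).
\]
So \eqref{Boch} holds with $\cR(u)_j=\sum_\pm\alpha_j^\pm(\partial^\pm u_j)^*\partial^\pm u_j+\sigma_j^{-1}\sum_{a:i\to j}w_a^*w_a$.
\end{proof}

The next identity is the usual one from \cite{UY,S}, written for our equation.

\begin{proposition}
Let $H_0$ and $H=H_0e^s$ be metrics over an open set. Let $\theta_A$ be the eigenvalues of $s$, and let $\psi'=\chi$. With norms taken for $H_0$,
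\begin{equation}\label{trs}
\Tr_\sigma\big(\chi(s)(\cK(H)-\cK(H_0))\big)=\sum_i\sigma_iP_i\Tr\psi(s_i)+\cQ_\chi,
\end{equation}
where
\[
\cQ_\chi=\sum_{A,B}\chi[\theta_A,\theta_B]\,\frac{e^{\theta_B-\theta_A}-1}{\theta_B-\theta_A}\,|(\cD s)_{BA}|^2.
\]
If $\chi$ is nondecreasing, then
\begin{equation}\label{Q1}
\cQ_\chi\ge\frac12\sum_A\sigma_A\chi'(\theta_A)|d\theta_A|^2.
\end{equation}
If in addition the oscillation and the Lipschitz constant of $\chi$ are at most $M$, then
\begin{equation}\label{Q2}
\sum_{A,B}\max(1,e^{\theta_B-\theta_A})\,|(\cD\chi(s))_{BA}|^2\le2M\cQ_\chi.
\end{equation}
\end{proposition}

\begin{proof}
For each complex structure, $\mathbb F_H-\mathbb F_{H_0}=\bar\partial(e^{-s}\partial e^s)$ and
\[
(e^{-s}\partial e^s)_{AB}=\frac{e^{\theta_B-\theta_A}-1}{\theta_B-\theta_A}(\partial s)_{AB}.
\]
Thus $\Tr(\chi(s)e^{-s}\partial e^s)=\partial\Tr\psi(s)$. Applying $\sqrt{-1}\Lambda\bar\partial$ gives the curvature part of \eqref{trs}. An arrow contributes
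\[
\sum_{A,B}(\chi(\theta_B)-\chi(\theta_A))(e^{\theta_B-\theta_A}-1)|(\phi_a)_{BA}|^2
\]
to both sides. Inequality \eqref{Q1} is a case of \eqref{eig}. For \eqref{Q2}, put $x=\theta_B-\theta_A$. Then $\chi[\theta_A,\theta_B]\le M\min(1,|x|^{-1})$, while $(e^x-1)/x\ge\frac12\max(1,e^x)\min(1,|x|^{-1})$.
\end{proof}

The following example shows that the generalized K\"ahler condition does not force $\rho_+=\rho_-$. It uses the Hamiltonian deformations of Hitchin and Gualtieri \cite{Hi,G2}.

\begin{example}\label{ex}
Let $n\ge3$ and $X=(\mathbb H\oplus\mathbb C^{n-2})/(2\pi\mathbb Z)^{2n}$, where $\mathbb H$ denotes the quaternions. We use the Euclidean metric to identify vectors with covectors, and a matrix $W$ with the form $\langle W\cdot,\cdot\rangle$. Let $I$ and $J$ be left multiplication by $(\mathbf i,\sqrt{-1})$ and $(\mathbf j,\sqrt{-1})$. The skew matrices $W=-2(I+J)^{-1}$ and $\Pi=-\frac12[I,J]$ satisfy
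\[
I-J=\Pi W,\qquad WI+J^TW=0,\qquad J\Pi=-\Pi J.
\]

Let $\varphi$ be a function with Hessian $\Sigma$. The exact two-form $N=d(J\nabla\varphi)=\Sigma J+J\Sigma$ satisfies $NJ+J^TN=0$. The flow $\Phi_t$ of $\Pi\nabla\varphi$ preserves the bivector $\Pi$, and the Lie derivative of $J$ along it is $J\Pi\Sigma-\Pi\Sigma J=-\Pi N$. Put
\[
J_t=\Phi_t^*J,\qquad N_t=\Phi_t^*N,\qquad W_t=W+\int_0^tN_r\,dr.
\]
Then $\dot J_t=-\Pi N_t$, so $I-J_t=\Pi W_t$, and
\[
\frac d{dt}(W_tI+J_t^TW_t)=N_t(I-J_t)-N_t\Pi W_t=0.
\]
Hence $W_t(\cdot,I\cdot)=g_t+b_t$ and $W_t(\cdot,J_t\cdot)=g_t-b_t$, with $g_t$ symmetric and $b_t$ skew. The metric $g_0$ is the Euclidean one. So $(g_t,I_+=I,I_-=J_t)$ is bi-Hermitian for small $t$, and $\omega_\pm$ is the $(1,1)$-part of $W_t$ for $I_\pm$. Splitting $dW_t=0$ into types gives $d^c_\pm\omega_\pm=\pm db_t$, where $d^c=\sqrt{-1}(\bar\partial-\partial)$. Thus the structure is generalized K\"ahler.

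We have $db_t=t\Theta+O(t^2)$ with $\Theta=d^c_+N^{1,1}$. For $\varphi=\cos\langle\xi,x\rangle$ we get $N=-\varphi\,\xi\wedge J\xi$, and hence, up to a sign independent of $\xi$,
\[
\Theta=\tfrac12\sin\langle\xi,x\rangle\ \xi\wedge I\xi\wedge J\xi.
\]
At $t=0$, the contractions of $\xi\wedge I\xi\wedge J\xi$ by $\Lambda_+$ and by $\Lambda_-$ are
\[
|\xi|^2J\xi-\langle I\xi,J\xi\rangle I\xi\qquad\text{and}\qquad\langle I\xi,J\xi\rangle J\xi-|\xi|^2I\xi.
\]
For $\xi_1=(1,0)$ these are $(\mathbf j,0)$ and $(-\mathbf i,0)$. For $\xi_2=(\mathbf k,e)$, with $e$ a standard basis vector, they are $(2\mathbf i+\mathbf j,\sqrt{-1}e)$ and $(\mathbf i+2\mathbf j,-\sqrt{-1}e)$. Now take $\varphi=\cos\langle\xi_1,x\rangle+\cos\langle\xi_2,x\rangle$. Since $|\vartheta_\pm|=|\Lambda_\pm db_t|$, we obtain
\begin{equation}\label{lee}
|\vartheta_+|^2-|\vartheta_-|^2=t^2\sin\langle\xi_1,x\rangle\sin\langle\xi_2,x\rangle+O(t^3).
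\end{equation}

A Hermitian metric with $dd^c\omega=0$ satisfies $d^*\vartheta=|d\omega|^2-|\vartheta|^2$ \cite{Ga,AI}. So $d^*\vartheta_\pm=|db_t|^2-|\vartheta_\pm|^2=O(t^2)$. The densities depend smoothly on $t$ and solve $\Delta\rho_\pm+d^*(\rho_\pm\vartheta_\pm)=0$. Differentiating at $t=0$ shows that $d\rho_\pm=O(t^2)$. If $\rho_+=\rho_-$, subtracting the two equations gives
\[
|\vartheta_-|^2-|\vartheta_+|^2=d^*(\vartheta_+-\vartheta_-)=\langle d\log\rho_+,\vartheta_+-\vartheta_-\rangle=O(t^3).
\]
By \eqref{lee} this is impossible for small $t\ne0$. Hence $\rho_+\ne\rho_-$ for all such $t$.
\end{example}

\section{The Hitchin--Kobayashi Correspondence}

When \eqref{trL} or \eqref{trs} is integrated, the first order parts of the $P_i$ leave an error term. The following lemma controls it, with no smallness assumption on $\beta$.

\begin{lemma}\label{level}
Let $u_1,\dots,u_R\in L^2_1(X)\cap L^\infty$ be non-negative, and let $\kappa\ge0$ and $\beta>0$. Suppose that
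\[
\sum_A\int\chi'(u_A)|du_A|^2\le\kappa+\beta\sum_A\int\chi(u_A)|du_A|
\]
for every smooth nondecreasing $\chi:\R\to[0,1]$ vanishing on $(-\infty,0]$. Then $\sum_A\int|du_A|\le C\kappa$, where $C$ depends only on $(X,g)$, $R$ and $\beta$.
\end{lemma}

\begin{proof}
Let $v_A(t)$ and $\ell_A(t)$ be the volume and the perimeter of $\{u_A>t\}$. By the coarea formula,
\[
Z(t):=\kappa+\beta\sum_A\int_{\{u_A>t\}}|du_A|=\kappa+\beta\sum_A\int_t^\infty\ell_A(r)\,dr.
\]
For $t>0$, let $\chi$ approximate the function that rises linearly from $0$ to $1$ on $[t,t+\delta]$. This gives
\[
\frac1\delta\int_{\{t<u_A<t+\delta\}}|du_A|^2\le Z(t).
\]
Apply the Cauchy--Schwarz inequality and let $\delta\to0$. We get $\ell_A^2\le-Zv_A'$ for almost every $t$.

The isoperimetric inequality on $X$ says that $\ell_A\ge\iota(v_A)$, where $\iota(v)=c_0\min(v,\Vol(X)-v)^{1-1/(2n)}$ and $c_0>0$. Also $\ell_A=0$ if $v_A\in\{0,\Vol(X)\}$. Omitting such terms, we have
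\[
-Z'=\beta\sum_A\ell_A\le\beta Z\sum_A\frac{-v_A'}{\iota(v_A)}.
\]
Each $v_A$ is monotone, so the integral of the last sum is at most $R\int_0^{\Vol(X)}dv/\iota(v)<\infty$. Since $Z(t)=\kappa$ for large $t$, Gronwall's inequality gives $Z(0)\le C\kappa$.
\end{proof}

\begin{definition}
Let $\Gamma=(\Gamma_i)$ be non-negative Hermitian forms, locally of class $L^2_1\cap L^\infty$, on a $Q$-bundle over an open set. We call $\Gamma$ a \emph{$c$-subsolution} if, for every locally defined smooth metric $H$, the section $f=H^{-1}\Gamma$ satisfies weakly
\begin{equation}\label{sub}
\cL_Hf+\tfrac12\{f,\cK(H)-c\}\le0.
\end{equation}
\end{definition}

By Proposition \ref{boch}, the pull-back by a morphism of a metric with $\cK\le c$ is a $c$-subsolution. Inequality \eqref{sub} is linear in $f$, so it passes to weak limits.

\begin{proposition}\label{comp}
Let $H$ be a metric with $\cK(H)\ge c$ on a $Q$-bundle over a set $U\subset X$. Let $f\ge0$ be self-adjoint, bounded and locally of class $L^2_1$, and suppose that it satisfies \eqref{sub}.
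\begin{enumerate}
\item If $X\setminus U$ is thin, then $\cD f=0$, $\cL_Hf=0$ and $(\cK(H)-c)f=0$.
\item If $U\ne X$ is a compact domain with smooth boundary and $f\le1$ near $\partial U$, then $f\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be smooth and nondecreasing with $\chi(0)=0$, and let $\eta$ be a cut-off function. By approximation we may test \eqref{sub} with $\eta^2\sigma_i\chi(f_i)$. As in \eqref{trL}, this gives
\begin{equation}\label{test}
\int\eta^2\Big(\langle\cD f,\cD\chi(f)\rangle+\Tr_\sigma\big(f\chi(f)(\cK(H)-c)\big)\Big)\le C\sum_A\int(\eta^2+\eta|d\eta|)\chi(f_A)|df_A|.
\end{equation}
Here $C$ depends only on $\sigma$ and $\vartheta_\pm$. Both terms on the left are non-negative. By \eqref{eig}, the first is at least $\frac12\sum_A\sigma_A\chi'(f_A)|df_A|^2$.

(1) Taking $\chi(t)=t$ and $\eta=\eta_r$ shows that $df_A\in L^2(U)$. So $f_A\in L^2_1(X)$, and \eqref{test} holds with $\eta=1$. Lemma \ref{level} with $\kappa=0$ gives $df_A=0$. The right side of \eqref{test} therefore vanishes, and the choice $\chi(t)=t$ gives $\cD f=0$ and $(\cK(H)-c)f=0$. Thus $f$ is parallel for $D^\pm$ and commutes with $\phi$ and $\phi^*$, so $\cL_Hf=0$.

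(2) If $\chi$ vanishes on $(-\infty,1]$, then $\chi(f)$ vanishes near $\partial U$, and we may take $\eta=1$. Apply Lemma \ref{level} with $\kappa=0$ to the functions $(f_A-1)_+$, extended by zero. They are constant, hence zero.
\end{proof}

We first prove that polystability is necessary.

\begin{lemma}\label{easy}\leavevmode
\begin{enumerate}
\item For all nonzero quotients $\cG$ and subsheaves $\cF$, we have $\lmu(\cE)\le\umu(\cG)$ and $\lmu(\cF)\le\umu(\cE)$. In particular $\lmu(\cE)\le\umu(\cE)$, and both numbers are finite.
\item If $\cK(H)=c$, then $\cE$ is an orthogonal direct sum of simple stable $Q$-bundles with $\lmu=\umu=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\cK(H)\ge c$ on $\cE$, and that $\cK(H')\le c'<c$ for an admissible metric $H'$ on $\cG$. Let $q:\cE\to\cG$ be the projection. Then $f=q^*q$ is bounded and satisfies \eqref{sub} with constant $c'$. Proposition \ref{comp}(1) gives $(\cK(H)-c')f=0$, so $f=0$, which is absurd. This proves the first inequality. The second follows by Remark \ref{dual}.

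(2) The eigenbundles of a self-adjoint endomorphism of $\cE$ split $(\cE,H)$ orthogonally. So we may assume that all self-adjoint endomorphisms are scalar. By (1), $\lmu(\cE)=\umu(\cE)=c$. If $u$ is any endomorphism, Propositions \ref{boch} and \ref{comp}(1) give $\cR(u)=0$. Then $u^*$ is an endomorphism too, and $u$ is scalar. Thus $\cE$ is simple.

By duality, it remains to show that $\umu(\cE/\cF)>c$ for every proper $\cF$. Otherwise, take admissible metrics on $\cE/\cF$ with $\cK\le c_k$, where $c_k\to c$. They give bounded sections $f_k=q^*q$, vanishing on $F$, with $\cL_Hf_k\le(c_k-c)f_k$ on $U_\cF$. Scale them so that $w_k=\Tr_\sigma f_k^2$ has integral one. Use \eqref{trL} with $\chi(t)=t$, and absorb the first order terms by the Cauchy--Schwarz inequality. We get
\[
\Delta w_k+|\cD f_k|^2\le Cw_k,
\]
with $C$ independent of $k$. The cut-off functions $\eta_r$ and the mean value inequality now show that $f_k$ is bounded in $L^2_1(X)\cap L^\infty$. A subsequence converges in $L^2$ to some $f\ne0$ which vanishes on $F$ and satisfies $\cL_Hf\le0$. By Proposition \ref{comp}(1), $f$ is an endomorphism of $\cE$. It is not scalar, a contradiction.
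\end{proof}

For the converse we use the perturbed equation
\begin{equation}\label{pert}
\cK(H_0e^s)+\eps s=c\quad\text{on }\Omega,\qquad s=0\quad\text{on }\partial\Omega.
\end{equation}
Here $\Omega\subset X$ is a compact domain with smooth, possibly empty, boundary. In the next two propositions, $H_0$ is a metric on a $Q$-bundle defined near $\Omega$.

\begin{proposition}\label{grad}
A bound for $|s|+|\cK(H_0e^s)|$ on $\Omega$ implies a bound for $|D^+s|$ on compact subsets of the interior. If $s=0$ on $\partial\Omega$, it implies such a bound on all of $\Omega$.
\end{proposition}

\begin{proof}
Put $h=e^s$. Applied to the identity map, \eqref{Boch} reads
\begin{equation}\label{heq}
\cL_{H_0}h+\tfrac12\{h,\cK(H_0)\}+\cR=h\cK(H_0h),\qquad 0\le\cR\le C(1+|D^+h|^2).
\end{equation}
By duality the same holds for the transpose of $h^{-1}$.

Suppose that the bound fails along a sequence. Choose points maximizing $|D^+h|$, or $\operatorname{dist}(\cdot,\partial\Omega)|D^+h|$ for the interior bound. Rescale so that the gradient has norm one at these points. By \eqref{heq} and the $L^p_2$ estimates, a subsequence converges in $C^1_{\rm loc}$, in unitary frames, to a nonconstant positive matrix function $h$. It is defined either on $\R^{2n}$, or on a half-space with boundary value $1$. Both $h$ and $h^{-1}$ are bounded. Since $\cR\ge0$, the functions $\langle hv,v\rangle$ and $\langle h^{-1}v,v\rangle$ are subharmonic for every constant vector $v$.

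On a half-space, the maximum principle for bounded subharmonic functions gives $h\le1$ and $h^{-1}\le1$. So $h$ is constant.

On $\R^{2n}$, the averages of a bounded subharmonic function over large concentric balls tend to its supremum. Hence the averages of $h$ tend to a matrix $h_\infty\ge h$, and the averages of $|h-h_\infty|$ tend to zero. The averages of $h^{-1}$ then tend to $h_\infty^{-1}$, so $h^{-1}\le h_\infty^{-1}$. Again $h$ is constant. Both cases give a contradiction.
\end{proof}

\begin{proposition}\label{exist}
For all $\eps>0$ and $c\in\R$, problem \eqref{pert} has a smooth solution. If $\cK(H_0)\ge c-M$ with $M\ge0$, then $\eps s\le M$. If $\cK(H_0)\le c+M$ with $M\geq0$, then $\eps s\ge-M$.
\end{proposition}

\begin{proof}
For $t\in[0,1]$ consider
\[
\cK(H_0e^s)+\eps s=c+(1-t)e^{-s/2}(\cK(H_0)-c)e^{s/2},\qquad s|_{\partial\Omega}=0.
\]
Suppose that the largest eigenvalue of a solution has a positive maximum $\theta$, with unit eigenvector $v$. By \eqref{max} and \eqref{heq}, $\langle\cK(H_0e^s)v,v\rangle\ge\langle\cK(H_0)v,v\rangle$. Therefore
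\[
\eps\theta\le t\langle(c-\cK(H_0))v,v\rangle.
\]
The smallest eigenvalue is treated by duality. This gives the stated bounds, uniformly in $t$, and shows that $s=0$ is the only solution for $t=0$. The linearization there is $\cL_{H_0}+\eps$, which is injective by \eqref{max}. Proposition \ref{grad} bounds all solutions in $C^1$.

Multiply the equation by $e^s$, use \eqref{heq}, and apply the inverse of the differential of $\exp$. The equation becomes $(D^+)^*D^+s=N_t(x,s,D^+s)$, where $N_t$ is smooth and has self-adjoint values. Its solutions are the fixed points of the compact maps
\[
s\mapsto((D^+)^*D^++1)^{-1}(N_t+s)
\]
on the space of self-adjoint $C^1$ sections vanishing on $\partial\Omega$, and they are smooth by elliptic regularity. On a large ball the Leray--Schauder degree is $\pm1$ for $t=0$, and hence for $t=1$.
\end{proof}

\begin{lemma}\label{desc}
If a $c$-subsolution on a $Q$-bundle $\cA$ vanishes on a $Q$-subbundle $\cA'$, then it induces a $c$-subsolution on $\cA/\cA'$.
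\end{lemma}

\begin{proof}
Let $H$ be a local metric on the quotient. Choose a smooth splitting and a metric $H'$ on $\cA'$. Write \eqref{sub} for the metric $t^2H'\oplus H$, and conjugate by $t\oplus1$. The metric becomes $H'\oplus H$, the subsolution is unchanged, and the off-diagonal blocks of $\bar\partial_\pm$ and $\phi$ are multiplied by $t$. Letting $t\to0$ gives \eqref{sub} on $\cA'\oplus\cA/\cA'$, and hence on the second summand.
\end{proof}

Now fix a nonzero quotient $\cG=\cE/\cF$, where $\cF=0$ is allowed, and put $U=U_\cF$. Write $H_0$ for the induced metric on $\cG$ and $\cK_0$ for its mean curvature. Let $\Omega_k$ be an increasing exhaustion of $U$ by compact domains with smooth boundary, with $\Omega_k=X$ if $U=X$. Let $\eps_k\downarrow0$, let $c_k$ be a bounded sequence, and let $H_k=H_0e^{s_k}$ solve \eqref{pert} on $\cG|_{\Omega_k}$ with constants $\eps_k,c_k$. Let $m_k$ be the maximum of the largest eigenvalue of $s_k$, and put
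\[
h_k=e^{s_k-m_k}\le1,\qquad\gamma_k=c_k-\eps_km_k.
\]
Then
\begin{equation}\label{norm}
\cK(H_k)=\cK(H_0h_k)=\gamma_k-\eps_k\log h_k\ge\gamma_k.
\end{equation}
The sequence $\gamma_k$ is bounded. Indeed, $\eps_km_k$ is bounded above by Proposition \ref{exist}, because $\cK_0$ is bounded below. If $U\ne X$ then $m_k\ge0$, and if $U=X$ the same proposition bounds $\eps_km_k$ below.

\begin{proposition}\label{key}
Let $\theta_A$ be the eigenvalues of $s_k$, extended by zero to $X$. There is a constant $C$, independent of $k$, such that
\[
\sum_A\int_X|d\theta_A|\le C\qquad\text{and}\qquad\int_{\Omega_k}\cQ_\chi\le C\operatorname{osc}\chi
\]
for every smooth bounded nondecreasing function $\chi$.
\end{proposition}

\begin{proof}
Adding a constant to $\chi$ does not change $\cQ_\chi$, so we assume $\chi(0)=0$. Then $s_k\chi(s_k)\ge0$, and the differentials of the traces of $\psi(s_k)$ vanish on $\partial\Omega_k$. Integrate \eqref{trs}, using \eqref{pert} and $\cK_0\in L^1(U)$. We obtain
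\begin{equation}\label{en}
\int_{\Omega_k}\cQ_\chi\le C\sup|\chi|+C\sum_A\int_X|\chi(\theta_A)||d\theta_A|.
\end{equation}
By \eqref{Q1}, the Lipschitz functions $(\theta_A)_+$ satisfy the hypothesis of Lemma \ref{level}, with constants independent of $k$. So do the functions $(-\theta_A)_+$, as one sees by using $-\chi(-t)$ in place of $\chi(t)$. This proves the first bound. The second then follows from \eqref{en}.
\end{proof}

\begin{proposition}\label{limit}
After passing to a subsequence, $\gamma_k\to\gamma$ and $h_k\to h$ almost everywhere, and the following hold.
\begin{enumerate}
\item There is a subsheaf $\cF'\supset\cF$ such that $H_0h$ descends to a $\gamma$-subsolution on $\cE/\cF'$ over $U_{\cF'}$. This subsolution is positive definite almost everywhere, and is bounded above by the induced metric.
\item If $U=X$ or $m_k\to\infty$, then $h\ne0$.
\item If $\cF'=\cF$, then $H_0h$ is an admissible Hermitian--Einstein metric on $\cG$ with constant $\gamma$.
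\end{enumerate}
\end{proposition}

\begin{proof}
We can write $h_k=\chi(s_k-m_k)$ with a fixed smooth, bounded, nondecreasing, Lipschitz function $\chi$. By \eqref{Q2} and Proposition \ref{key}, $\|\cD h_k\|_{L^2(\Omega_k)}\le C$. So a subsequence converges almost everywhere, and weakly in $L^2_{1,\rm loc}(U)$, to a limit $h$ with $0\le h\le1$ and $\cD h\in L^2(U)$. Since $\eps_kh_k\log h_k\to0$ uniformly, \eqref{Boch} and \eqref{norm} show that $H_0h$ is a $\gamma$-subsolution on $\cG$.

(1) Let $\bar\theta_A\le m_k$ be the average of $\theta_A$ over $X$. By Proposition \ref{key} and the Poincar\'e inequality, $\|\theta_A-\bar\theta_A\|_{L^1}\le C$. Pass to a subsequence along which each $m_k-\bar\theta_A$ is either bounded or tends to infinity. Call $A$ \emph{large} in the first case and \emph{small} in the second. For large $A$, the function $\theta_A-m_k$ is bounded in $L^1$, so $h_A>0$ almost everywhere by Fatou's lemma. For small $A$ we have $h_A=0$. Let $p$ be the orthogonal projection onto the image of $h$.

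Choose $L_k\to\infty$ with $m_k-\bar\theta_A\ge4L_k$ for all small $A$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
p_{k,l}=\chi(s_k-m_k+lL_k),\qquad l=1,2,3.
\]
In measure, $\theta_A-m_k+lL_k$ tends to $+\infty$ for large $A$ and to $-\infty$ for small $A$. So along a subsequence all three $p_{k,l}$ tend to $p$ almost everywhere.

By \eqref{Q2} and Proposition \ref{key}, $\cD p_{k,2}$ is bounded in $L^2(\Omega_k)$. The product $p_{k,1}(\cD p_{k,2})(1-p_{k,3})$ has nonzero entries only where $\theta_B-\theta_A\ge2L_k-1$. So the same estimates give
\[
\|p_{k,1}(\cD p_{k,2})(1-p_{k,3})\|_{L^2(\Omega_k)}^2\le Ce^{-2L_k}.
\]
Passing to the weak limit, we find $\cD p\in L^2(U)$ and $p(\cD p)(1-p)=0$.

Regard $p$ and $h$ as sections of $\End E$ vanishing on $F$. This changes $\cD p$ and $\cD h$ by terms with values in $\operatorname{Hom}(F^\perp,F)$. These terms are bounded by $C|\cD\pi|\in L^2$, where $\pi$ is the projection onto $F$. Hence $p,h\in L^2_1(X)$, and $1-p$ satisfies \eqref{weak}. It defines a subsheaf $\cF'\supset\cF$, which is the kernel of $h$ almost everywhere. By Lemma \ref{desc}, $H_0h$ descends to a $\gamma$-subsolution over $U\cap U_{\cF'}$. The inequality extends to $U_{\cF'}$ because $X\setminus U$ is thin.

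(2) Put $w=\Tr_\sigma h_k$. Use \eqref{trs} with $\chi(t)=\psi(t)=e^{t-m_k}$. By \eqref{norm} and the lower bound for $\cK_0$, the left side is at most $C(w+\eps_k)$. The first order terms on the right are bounded by $C\sum_Ae^{\theta_A-m_k}|d\theta_A|$, which is at most $\cQ_\chi+C'w$ by \eqref{Q1}. Thus
\[
\Delta w\le C(w+\eps_k)\quad\text{on }\Omega_k.
\]
If $U\neq X$, let $w_0=e^{-m_k}\Tr_\sigma1$ be the boundary value of $w$. If $U=X$, put $w_0=0$. The function $\max(w,w_0)$, extended by $w_0$, satisfies the same inequality weakly on $X$. By the mean value inequality,
\[
\min_i\sigma_i\le\sup w\le C\Big(\int_{\Omega_k}w+w_0+\eps_k\Big).
\]
Under either hypothesis $w_0\to0$. So $\int\Tr_\sigma h>0$ by dominated convergence.

(3) Now every index is large. Put $w=\Tr_\sigma(m_k-s_k)^2$, so that $\int_{\Omega_k}w^{1/2}\le C$. Use \eqref{trs} with $\psi(t)=(m_k-t)^2$. We have $\chi(s_k)\le0$ and $\cK(H_k)\ge\gamma_k$, so on each compact subset of $U$ the left side is at most $Cw^{1/2}$. Absorbing the first order terms by \eqref{Q1}, we get $\Delta w\le C(w+1)$ there. The mean value inequality with $q=\frac12$ bounds $w$, and hence $\log h_k$, locally uniformly. By \eqref{norm}, Proposition \ref{grad} and elliptic regularity, $h_k\to h$ smoothly on compact subsets of $U$. The limit satisfies $\cK(H_0h)=\gamma$, and it is admissible because $h\le1$.
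\end{proof}

The limit in (1) is only known to be a weak subsolution. To obtain a smooth solution, we repeat the construction on a quotient of minimal rank.

\begin{proposition}\label{perron}
Every $Q$-bundle $\cE\ne0$ has a nonzero quotient with an admissible Hermitian--Einstein metric of constant $\lmu(\cE)$. It also has a nonzero subsheaf with an admissible Hermitian--Einstein metric of constant $\umu(\cE)$. Consequently
\[
\lmu(\cE)=\min_{\cG\ne0}\umu(\cG),\qquad\umu(\cE)=\max_{\cF\ne0}\lmu(\cF).
\]
Moreover, for each $\delta>0$ there is a metric on $\cE$ with $\lmu(\cE)-\delta\le\cK(H)\le\umu(\cE)+\delta$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{limit} to $\cE$ itself, with $c_k=0$. By \eqref{norm}, the limit $\gamma$ is at most $\lmu(\cE)$. By parts (1) and (2), some nonzero quotient $\cG$ carries a $\gamma$-subsolution $\Gamma$ with $0<\Gamma\le\frac12H_0^\cG$ almost everywhere. Choose such a $\cG$ of minimal total rank.

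Apply Proposition \ref{limit} to $\cG$, now with $c_k=\gamma+\sqrt{\eps_k}$. Denote the new constants by $\gamma_k'\to\gamma'$. We claim that $\gamma'\le\gamma$ and $h\ne0$. After passing to a subsequence, there are three cases.
\begin{itemize}
\item Suppose $U=X$. Then $h\ne0$ by part (2). If $\gamma_k'>\gamma$, Proposition \ref{comp}(1) applied to $H_k^{-1}\Gamma$ would give $\Gamma=0$. So $\gamma'\le\gamma$.
\item Suppose $U\ne X$ and $m_k\to\infty$. Then $h\ne0$ by part (2), and $\gamma'\leq\gamma$ because $\gamma_k'\le c_k$.
\item Suppose $U\ne X$ and $m_k$ is bounded. Then $\gamma'=\gamma$, and $\cK(H_k)\ge\gamma_k'\ge\gamma$ for large $k$. Near $\partial\Omega_k$ we have $\Gamma\le H_k$. By Proposition \ref{comp}(2), this holds on all of $\Omega_k$. Thus $H_0h_k\ge e^{-m_k}\Gamma$, and $h\ne0$.
\end{itemize}
This proves the claim. A $\gamma'$-subsolution is also a $\gamma$-subsolution, so minimality forces $\cF'=\cF$. By part (3), $\cG$ has an admissible Hermitian--Einstein metric with constant $\gamma'$. By Lemma \ref{easy}(1),
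\[
\lmu(\cE)\le\umu(\cG)\le\gamma'\le\gamma\le\lmu(\cE).
\]
So equality holds throughout. This proves the statements about quotients, and those about subsheaves follow by duality.

For the first sequence $H_k$ on $\cE$, we have also shown that every subsequential limit of $\gamma_k$ equals $\lmu(\cE)$. Hence $\cK(H_k)\ge\lmu(\cE)-\delta$ for large $k$. The duals of these same metrics solve \eqref{pert} on $\cE^*$ with $c=0$. Therefore $\cK(H_k)\le\umu(\cE)+\delta$ for large $k$ as well.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\cE\neq0$ be an $I_\pm$-holomorphic $Q$-bundle over a compact connected bi-Hermitian manifold, and let $(\alpha,\sigma,\tau)$ be arbitrary.
\begin{enumerate}
\item $\cE$ admits an $(\alpha,\sigma,\tau)$-Hermitian--Einstein metric if and only if it is polystable. The constant is then $\lmu(\cE)$, and the metric is unique up to automorphisms of $\cE$.
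\item $\cE$ admits approximate Hermitian--Einstein metrics if and only if it is semistable.
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $\cE$ is simple and admits a Hermitian--Einstein metric;
\item[(b)] $\cE$ is stable;
\item[(c)] $\lmu(\cF)<\umu(\cE/\cF')$ for all proper subsheaves $\cF\subset\cF'$, possibly equal;
\item[(d)] there are no proper subsheaves $\cF\subset\cF'$ such that $\cF$ and $\cE/\cF'$ carry admissible Hermitian--Einstein metrics with respective constants $c\ge c'$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (3). Lemma \ref{easy} gives (a)$\Rightarrow$(b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) follows from Definition \ref{slope}.

Assume (d). We first show that $\cE$ is indecomposable. Suppose that $\cE=\cE_1\oplus\cE_2$ with nonzero summands, ordered so that $\umu(\cE_1)\ge\umu(\cE_2)\ge\lmu(\cE_2)$. Proposition \ref{perron} gives a subsheaf of $\cE_1$ and a quotient of $\cE_2$ which violate (d).

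Now let $j:\cF\to\cE$ and $q:\cE\to\cG$ be the subsheaf and the quotient given by Proposition \ref{perron}, with their Hermitian--Einstein metrics $H$ and $H'$. Since $\umu(\cE)\ge\lmu(\cE)$, condition (d) implies that $u=qj$ is nonzero. By admissibility, $j$ and $q$ are bounded for the metrics $H$, $H_0$ and $H'$. So $f=u^*u$ is bounded, and off a thin set it satisfies
\[
\cL_Hf+(\umu(\cE)-\lmu(\cE))f=-\cR(u).
\]
By Proposition \ref{comp}(1) the left side vanishes. Hence $u^*$ is a morphism.

The bounded morphism $e=ju^*q$ extends to an endomorphism of $\cE$ over $X$. It is not nilpotent, since $qe^Nj=u(u^*u)^N\ne0$ for all $N$. Its characteristic polynomial has holomorphic, hence constant, coefficients, and its generalized eigenbundles decompose $\cE$. So $e$ has a single eigenvalue, which is nonzero. Thus $e$ is invertible, and $\cF=\cE$. Therefore $H$ is a Hermitian--Einstein metric on $\cE$ over all of $X$. By Lemma \ref{easy}(2), $\cE$ is simple. This proves (a).

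The equivalence in (1) and the value of the constant follow from Lemma \ref{easy}(2) and from (b)$\Rightarrow$(a). If $H$ and $Hf$ are two solutions, then $\cD f=0$ by Proposition \ref{comp}(1). So they differ by the automorphism $f^{1/2}$.

Finally, by Proposition \ref{perron} and Lemma \ref{easy}(1), each of the two conditions in (2) is equivalent to $\lmu(\cE)=\umu(\cE)$.
\end{proof}

\section{Numerical Slopes}

Let $\rho_i$ be the density of $P_i$. If $\alpha_i\ne\alpha_j$, a function annihilated by $P_i^*$ and $P_j^*$ is annihilated by both $P_\pm^*$. So the $\rho_i$ all coincide if and only if the $\alpha_i$ are all equal or $\rho_+=\rho_-$.

Suppose first that they coincide, and call their common value $\rho$. For a nonzero subsheaf or quotient $\cF$ of $\cE$, with the metric induced by $H_0$, put
\begin{equation}\label{murho}
\mu_\rho(\cF)=\frac{\displaystyle\sum_{i,\pm}\sigma_i\alpha_i^\pm\int\rho\,\Tr\big(\sqrt{-1}\Lambda_\pm\mathbb F^\pm_{F_i}\big)-\lambda\sum_i\tau_i\rk F_i}{\sum_i\sigma_i\rk F_i}.
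\end{equation}
The arrow terms of $\cK$ cancel under $\Tr_\sigma$, so the numerator equals $\int\rho\Tr_\sigma\cK(H_0^\cF)$. By \eqref{GC}, it is additive for $0\to\cF\to\cE\to\cE/\cF\to0$.

The numerator does not depend on $H_0$. Indeed, a change of $H_0$ adds terms $\sigma_i\int\rho P_iu_i$ with $u_i$ bounded and $P_iu_i$ integrable, and
\[
\int\eta_r\rho P_iu_i=\int u_iP_i^*(\eta_r\rho)\to0.
\]
If $g$ is Gauduchon for both $I_\pm$, then $\rho=1/\Vol(X)$. In that case the Chern--Weil formula gives $\mu_\rho=\lambda\mu_{\alpha,\sigma,\tau}$, in the notation of \cite{HH}.

\begin{theorem}\label{num}
Suppose that the $\alpha_i$ are all equal or that $\rho_+=\rho_-$. Then
\[
\umu(\cE)=\max_{\cF\ne0}\mu_\rho(\cF),\qquad\lmu(\cE)=\min_{\cG\ne0}\mu_\rho(\cG),
\]
where $\cF$ runs over subsheaves and $\cG$ over quotients. Moreover, $\cE$ is stable, semistable or polystable if and only if it is so for the slope $\mu_\rho$.
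\end{theorem}

\begin{proof}
Let $H=H_0^\cF e^s$ be an admissible metric on a subsheaf, with $\cK(H)\ge c$. Let $\chi$ be smooth and nondecreasing, equal to $-1$ on $(-\infty,T]$ and to $0$ on $[T+1,\infty)$. By \eqref{trs},
\[
\sum_i\sigma_iP_i\Tr\psi(s_i)\le\Tr_\sigma\big(\chi(s)(c-\cK(H_0^\cF))\big).
\]
Since $s$ is bounded below, $\psi(s)$ is bounded. Integrate against $\eta_r\rho$, let $r\to0$, and then let $T\to\infty$. This gives $c\le\mu_\rho(\cF)$. Together with the dual statement, we have
\begin{equation}\label{cmp}
\lmu(\cF)\le\mu_\rho(\cF),\qquad\umu(\cG)\ge\mu_\rho(\cG).
\end{equation}
On the other hand, \eqref{GC} holds for every $H_0$, so $\mu_\rho(\cF)\le\umu(\cE)$ and $\mu_\rho(\cG)\ge\lmu(\cE)$. The two formulas now follow from Proposition \ref{perron}. By additivity, they show that $\mu_\rho$-semistability is equivalent to $\lmu(\cE)=\umu(\cE)$, and hence to semistability.

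If $\cE$ is $\mu_\rho$-stable, then $\mu_\rho(\cF)<\mu_\rho(\cE)<\mu_\rho(\cE/\cF')$ for all proper $\cF,\cF'$. By \eqref{cmp}, condition (c) of Theorem \ref{main} holds, so $\cE$ is stable.

Conversely, let $\cE$ be stable, and take $H_0$ to be Hermitian--Einstein. Then $\mu_\rho(\cE)=\lmu(\cE)$, and \eqref{GC} gives
\[
\mu_\rho(\cF)=\mu_\rho(\cE)-\frac{\int\rho|\cD\pi|^2}{\sum_i\sigma_i\rk F_i}.
\]
For proper $\cF$ the integral is positive, because $\cE$ is simple. So $\cE$ is $\mu_\rho$-stable. The statement about polystability follows by applying this to the summands.
\end{proof}

We now show that nothing of this kind holds in general when the densities differ. Let $Q$ be the quiver $1\rightleftarrows2\to3$, and let $L$ be an $I_\pm$-holomorphic line bundle. For $t>0$, define $\cE_t$ by placing $L$ at each vertex, multiplication by $t$ on both arrows between $1$ and $2$, and the identity on the arrow $2\to3$. The underlying bundles and the subsheaves of $\cE_t$ do not depend on $t$.

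\begin{theorem}\label{nogo}
Suppose that $\rho_+\ne\rho_-$ and $\alpha_1\ne\alpha_2$, and let $\alpha_3$ and $\sigma$ be arbitrary. There exist $L$, $\tau$ and $t,t'>0$ such that $\cE_t$ admits an $(\alpha,\sigma,\tau)$-Hermitian--Einstein metric and $\cE_{t'}$ is not semistable.
\end{theorem}

\begin{proof}
The only proper subsheaf of $\cE_t$ is $\cF=(0,0,L)$. The quotient $\cG_t=(L\rightleftarrows L)$ has no proper subsheaf, so it is stable. Put $\gamma(t)=\lmu(\cG_t)=\umu(\cG_t)$. By Theorem \ref{main}(3), $\cE_t$ admits a Hermitian--Einstein metric if $\lmu(\cF)<\gamma(t)$. By Lemma \ref{easy}(1), it is not semistable if $\lmu(\cF)>\gamma(t)$. Varying $\tau_3$ gives $\lmu(\cF)$ any real value and does not affect $\gamma(t)$. So it suffices to choose $L,\tau_1,\tau_2$ for which $\gamma$ is not constant.

For $i=1,2$ put $\nu_i=\sigma_i/(\sigma_1+\sigma_2)$. Put $\alpha_0^\pm=\nu_1\alpha_1^\pm+\nu_2\alpha_2^\pm$ and $P_0=\nu_1P_1+\nu_2P_2$, and let $\rho_0$ be the density of $P_0$. Given a real function $\varphi$, let $L$ be the trivial line bundle with holomorphic structures $\bar\partial_+$ and $\bar\partial_--\frac12\bar\partial_-\varphi$. For $i=0,1,2$ put
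\[
k_i=\alpha_i^-P_-\varphi,\qquad d_i=\int\rho_ik_i,
\]
and choose $\tau_i=\sigma_id_i/\lambda$ for $i=1,2$. The metric $(e^{u_1},e^{u_2})$ on $\cG_t$ has mean curvature
\begin{align*}
\cK_1&=P_1u_1+k_1-d_1+2t^2\sigma_1^{-1}\sinh(u_1-u_2),\\
\cK_2&=P_2u_2+k_2-d_2-2t^2\sigma_2^{-1}\sinh(u_1-u_2).
\end{align*}
For every metric, $\gamma(t)$ lies between the minimum and the maximum of $\cK$.

Choosing $u_i$ with $P_iu_i+k_i=d_i$ shows that $\gamma(t)\to0$ as $t\to0$. For large $t$, solve $P_0u+k_0=d_0$, and put
\[
\gamma_\infty=d_0-\nu_1d_1-\nu_2d_2,\qquad w_i=P_iu+k_i-d_i-\gamma_\infty\quad(i=1,2).
\]
Then $\sigma_1w_1+\sigma_2w_2=0$. The choice $u_1=u-\sigma_1w_1/(2t^2)$, $u_2=u$ gives $\cK=\gamma_\infty+O(t^{-2})$. Hence $\gamma(t)\to\gamma_\infty$ as $t\to\infty$.

It remains to find $\varphi$ with $\gamma_\infty\ne0$. Put
\[
\Xi_\pm=\alpha_0^\pm\rho_0-\nu_1\alpha_1^\pm\rho_1-\nu_2\alpha_2^\pm\rho_2.
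\]
Then
\[
\gamma_\infty=\int\Xi_-P_-\varphi,\qquad\int\Xi_\pm=0,\qquad P_+^*\Xi_++P_-^*\Xi_-=0.
\]
Suppose that $\gamma_\infty=0$ for all $\varphi$. Then $P_\pm^*\Xi_\pm=0$. Each $\ker P_\pm^*$ is spanned by a positive function, so $\Xi_\pm=0$. Adding these two equations gives $\rho_0=\nu_1\rho_1+\nu_2\rho_2$, and therefore
\[
0=\Xi_+=\nu_1\nu_2(\alpha_2-\alpha_1)(\rho_1-\rho_2).
\]
Thus $\rho_1=\rho_2$. Since $\alpha_1\neq\alpha_2$, this forces $\rho_+=\rho_-$, contrary to the hypothesis.
\end{proof}

Theorems \ref{num} and \ref{nogo}, together with Example \ref{ex}, prove Theorem \ref{B}.

\end{document}
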